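\documentclass[twocolumn,aps,pra,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Exact quantum defect and divergence of the Ritz series\\
for highly excited rubidium atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive an exact quantization rule for the valence electron of
$^{87}$Rb in a model potential with core polarization and spin-orbit
coupling. A reflection identity for the quantum defect shows that the
Ritz series diverges for every choice of the core, and it gives the
growth of the coefficients in closed form. The $1/n$ series for the fine
splitting, whose first term is the known WKB formula, diverges as well
unless the two threshold defects differ by a multiple of $1/2$. Both
series are Borel summable to the exact high-lying spectrum of the model.
Truncation near the least term leaves an error of order $e^{-2\pi n}$.
\end{abstract}

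\maketitle

\section{Introduction}

The Rydberg levels of an alkali atom such as $^{87}$Rb differ from those
of hydrogen by the quantum defect $\mu$. With energies in Rydberg units
and lengths in Bohr radii,
\begin{equation}
E_{n,j,l}=-\frac{1}{\nu^{2}},\qquad \nu=n-\mu_{j,l}(\nu).
\end{equation}
Precision measurements \cite{Li,Mack} are usually summarized by the
coefficients of the Ritz series
\begin{equation}
\mu(\nu)\sim\delta_{0}+\frac{\delta_{2}}{\nu^{2}}
+\frac{\delta_{4}}{\nu^{4}}+\cdots.
\label{ritz}
\end{equation}

A standard model for the valence electron is the potential of Marinescu
\emph{et al.} \cite{Marinescu},
\begin{equation}
V_{\mathrm{eff}}=-\frac{2Z_{\mathrm{eff}}(r;l)}{r}
-\frac{\alpha_{c}}{r^{4}}\left[1-e^{-(r/r_{c})^{6}}\right].
\label{Veff}
\end{equation}
Here $\alpha_{c}=9.076$ is the polarizability of Rb$^{+}$, and
$Z_{\mathrm{eff}}-1$ decays exponentially with rates $a_{1}(l)$ and
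$a_{2}(l)$. Outside a fitted cutoff radius, Sanayei \emph{et al.}
\cite{Sanayei} added the spin-orbit term
\begin{equation}
V_{\mathrm{SO}}=\frac{\alpha^{2}g}{r}\,
\frac{\partial V_{\mathrm{eff}}}{\partial r},
\label{VSO}
\end{equation}
where $\alpha$ is the fine-structure constant, $g=l/2$ for
$j=l+\frac12$, and $g=-(l+1)/2$ for $j=l-\frac12$. A WKB rule then led
them to the fine splitting
\begin{equation}
\Delta E_{n,l}\equiv E_{n,l+\frac12,l}-E_{n,l-\frac12,l}
\simeq\frac{2\eta}{N^{3}},
\label{wkb}
\end{equation}
with $\eta$ the difference of the two threshold defects and $N$ the
effective quantum number of the doublet. Their tabulated P and D
splittings for $n\geq30$ are within one percent of experiment, and the
model was later solved numerically \cite{Schopohl}. Equation (\ref{wkb})
is, however, only a leading term, with a quasiclassical coefficient and
no error estimate.

The theory of the higher terms begins with Hartree \cite{Hartree}, who
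explained the even powers in (\ref{ritz}). For a pure Coulomb tail it is
known that the irregular Coulomb function, and with it the quantum
defect, has in general only an asymptotic expansion in the energy
\cite{Ham,Seaton}. An additional $r^{-2}$ tail was treated in
\cite{Chernov}, and polarization was treated to second order in
\cite{Swainson}. The closest work is that of Fu \emph{et al.} \cite{Fu}.
They solved the radial equation for the tail $-2/r-\alpha_{c}/r^{4}$ in
terms of its characteristic exponent, and remarked that the ordinary
quantum defect is then not analytic in the energy. Most recently, Drake
and Bondy \cite{Drake} asked under what conditions the Ritz expansion is
exact, and found that it fits nonrelativistic helium energies to 20
figures.

Can some choice of the core make (\ref{ritz}) converge? If not, how fast
does it diverge, and does it still determine the levels and their fine
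splitting? We know of no earlier answer for a potential with a
polarization tail. Below we answer these questions for all polynomial
tails, including the spin-orbit terms. The WKB rule is replaced by the
exact rule (\ref{quant}), and the quantum defect is shown to obey the
reflection identity (\ref{reflect}). From this identity we obtain the
divergence law (\ref{law}), Borel summability, and the sharp truncation
error (\ref{least}). Equations (\ref{series})--(\ref{error}) give the
corresponding results for the fine splitting, and (\ref{gamma}) is a
convergent substitute for the Ritz series.

\section{Monodromy approach and fine splitting of highly excited $^{87}$Rb}

Since Hartree's work, quantum defect theory has compared the wavefunction
outside the core with Coulomb functions. We use instead the solutions of
the full long-range equation and follow them around the origin of the
complex $r$ plane. That the trace of this monodromy is the relevant
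invariant as $E\to0$ is known from Klime\v{s}'s classification of
confluent singularities \cite{Klimes}, although we shall not need that
classification.

Fix $j$ and $l$, and write the radial equation as $\phi''=(U-E)\phi$. We
assume that beyond some radius $R$ the potential is real and continuous,
with $U=U_{\infty}+O(e^{-\sigma r})$ for some $\sigma>0$, and
\begin{equation}
U_{\infty}=-\frac{2}{r}+\sum_{k=2}^{m}\frac{c_{k}}{r^{k}},
\qquad m\geq3,\quad c_{m}\neq0.
\label{class}
\end{equation}
Of the core we assume only that $\phi(R,E)$ and $\phi'(R,E)$ are entire
in $E$, are real for real $E$, and have no common zero. This covers the
regular solution of a local potential such as (\ref{Veff}), as well as
nonlocal cores with a meromorphic $R$ matrix. A level is an energy $E<0$
at which $\phi$ is square integrable. For the model of \cite{Sanayei},
any $\sigma<\min(a_{1},a_{2})$ will do, and the tail coefficients are
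\begin{equation}
\begin{aligned}
c_{2}&=l(l+1), & c_{3}&=2\alpha^{2}g,\\
c_{4}&=-\alpha_{c}, & c_{6}&=4\alpha^{2}\alpha_{c}\,g,
\end{aligned}
\end{equation}
with $c_{5}=0$. Thus $m=4$ for $l=0$ and $m=6$ for $l\geq1$.

The core and the exponentially decaying terms can be absorbed into one
nonzero solution $u(r,E)$ of the tail equation
\begin{equation}
u''=(U_{\infty}-E)\,u.
\label{tail}
\end{equation}
As shown in Appendix~\ref{A}, $u$ is real for real $E$ and $r>0$, and it
is holomorphic in $E$ on
\[
\Omega=\{E:\ |\mathrm{Re}\sqrt{-E}|<\sigma/2\}.
\]
This domain is connected and contains the positive axis. A negative
$E\in\Omega$ is a level exactly when $u$ decays as $r\to+\infty$.

Solutions of (\ref{tail}) continue to the Riemann surface of $\ln r$.
The monodromy operator $(My)(r)=y(re^{2\pi i})$ preserves the Wronskian
$W$, so $\det M=1$ and
\begin{equation}
M^{2}-TM+1=0,\qquad T(E)=\mathrm{tr}\,M.
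\label{CH}
\end{equation}
The function $T$ is entire and depends on the tail alone. The reflection
$\bar y(r)=\overline{y(\bar r)}$ turns $M$ into $M^{-1}$ for real $E$,
so $T$ is real there.

\emph{Exact quantization.} Put $E=-1/\nu^{2}$ with $|\arg\nu|<\pi$. By
the standard theory of irregular singular points \cite{Olver},
(\ref{tail}) has a unique solution $h(r,\nu)$, holomorphic in $\nu$,
such that
\begin{equation}
h\sim e^{r/\nu}r^{-\nu}\quad
\text{for }r\to\infty,\ \ |\arg(r/\nu)-\pi|<\tfrac{3\pi}{2}.
\end{equation}
Up to a factor, it is the only solution that decays on the ray
$\arg r=\pi+\arg\nu$. We define
\begin{equation}
S(\nu)=e^{2\pi i\mu(\nu)}=\frac{W(u,Mh)}{W(u,h)}.
\label{S}
\end{equation}
This ratio does not depend on the normalization of $u$ or $h$.

At $E=0$, the role of $h$ is taken by the solution
$H\sim r^{1/4}e^{i\sqrt{8r}}$, where $|\arg r-\pi|<3\pi$ \cite{Olver}.
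Comparison on the positive axis gives $MH=i\bar H$. Hence $H$ and $MH$
are independent, and $W(u,H)\neq0$ because $u$ is real. Appendix~\ref{B}
shows that $h$, suitably normalized, tends to $H$ as $\nu\to\infty$,
uniformly in every sector $|\arg\nu|\leq\pi-\varepsilon$. For large
$|\nu|$ in such a sector, therefore, $h$ and $Mh$ are independent, $\mu$
is holomorphic, and $\mu\to\delta_{0}$. The real number $\delta_{0}$ is
the phase in
\begin{equation}
u(r,0)\propto r^{1/4}\left[\sin\left(\sqrt{8r}+\pi\delta_{0}
-\tfrac{\pi}{4}\right)+o(1)\right].
\end{equation}

Now set
\[
q=e^{2\pi i\nu},\qquad v=h-qMh.
\]
The function $qMh$ is asymptotic to $e^{r/\nu}r^{-\nu}$ for
$|\arg(r/\nu)+\pi|<3\pi/2$. On the ray $\arg r=\arg\nu$, the growing
parts of $h$ and $qMh$ thus cancel, and $v$ is a multiple of the
decaying solution. It is nonzero for large $|\nu|$. It is also nonzero
whenever $T\neq2\cos2\pi\nu$, since $v=0$ would make $1/q$ an eigenvalue
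of $M$.

Let $\nu>2/\sigma$ be real, with $v\neq0$. By uniqueness, $qMh=\bar h$.
The solutions $h$ and $\bar h$ are independent, since they have the same
growing part and are unequal. It follows that $W(u,h)\neq0$ and $|S|=1$,
so $\mu$ is real. The condition for a level is $W(u,v)=0$, or $qS=1$.
Thus the spectrum is given \emph{exactly} by
\begin{equation}
\nu+\mu(\nu)=n,\qquad n\in\mathbb{Z}.
\label{quant}
\end{equation}
Cauchy's estimate gives $\mu'\to0$, so consecutive high levels have
consecutive $n$. We fix the integer part of $\delta_{0}$ so that $n$ is
the principal quantum number.

\emph{Reflection identity.} Let $|\nu|$ be large with
$\varepsilon\leq\arg\nu\leq\pi-\varepsilon$, and write
$-\nu=\nu e^{-i\pi}$. Both $\nu$ and $-\nu$ belong to the same $E$, $u$,
and $M$. The solution $h(r,-\nu)$ decays on the ray $\arg r=\arg\nu$, so
it is proportional to $v$. Inserting $v$ for $h$ in (\ref{S}) and using
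(\ref{CH}), we find
\begin{equation}
S(-\nu)=\frac{S(\nu)+q\,[1-T(E)S(\nu)]}{1-qS(\nu)}.
\label{reflect}
\end{equation}
The tail enters this identity only through $T$, and the core does not
appear in it at all. In terms of
\begin{equation}
\chi(\nu)=\tfrac12T(E)-\cos2\pi\mu(\nu),
\label{chi}
\end{equation}
it reads
\begin{align}
\mu(-\nu)-\mu(\nu)&=\frac{1}{2\pi i}
\ln\left[1-\frac{2q\chi}{1-qS}\right]\nonumber\\
&=\frac{i}{\pi}\,q\,\chi(\nu)\,[1+O(q)].
\label{jump}
\end{align}
The quantum defect therefore fails to be a single-valued function of $E$
by an explicit, exponentially small amount.

To exploit this we use a classical result \cite{Loday}. Let $F(z)$ be
holomorphic for $|z|\geq z_{0}$, $|\arg z|\leq3\pi/4$, and let
$\tilde F(z)$ be holomorphic for $|z|\geq z_{0}$,
$|\arg(-z)|\leq3\pi/4$. Suppose that both are real on the real axis,
that both tend to $a_{0}$ at infinity, and that
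$J=\tilde F-F=O(e^{-c|z|})$ with $c>0$ where both are defined. By the
Ramis--Sibuya theorem they have a common expansion $\sum a_{k}z^{-k}$,
with remainders bounded by $C^{K}K!\,|z|^{-K}$ in smaller closed
sectors. These sectors can have opening greater than $\pi$. By Watson's
theorem, $F$ is then determined by its expansion, and for large $z>0$ it
equals the Borel sum
\begin{equation}
F(z)=a_{0}+\int_{0}^{\infty}\!ds\,e^{-zs}
\sum_{k\geq1}\frac{a_{k}s^{k-1}}{(k-1)!},
\end{equation}
where the inner series is continued analytically along $s>0$.

We also need the size of the coefficients. Apply Cauchy's formula to $F$
in the right half of $|z|>z_{0}$ and to $\tilde F$ in the left half. For
$\mathrm{Re}\,z>0$ this gives
\begin{equation}
F(z)=F_{0}(z)+\frac{1}{2\pi i}\int\frac{J(\zeta)\,d\zeta}{\zeta-z}.
\label{cauchy}
\end{equation}
The integral runs upward along the part $|\zeta|>z_{0}$ of the imaginary
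axis. The term $F_{0}$ is $a_{0}$ plus an integral over $|\zeta|=z_{0}$,
so its Laurent coefficients are $O(z_{0}^{k})$. Expanding
$1/(\zeta-z)$ and using $J(-it)=\overline{J(it)}$, we obtain
\begin{equation}
a_{k}=-\frac{1}{\pi}\,\mathrm{Im}\left[i^{k}\!\int_{z_{0}}^{\infty}
\!dt\,J(it)\,t^{k-1}\right]+O(z_{0}^{k}).
\label{coef}
\end{equation}
For real $z\geq2z_{0}$ we have $|\zeta-z|\geq z$. The remainder after
the terms $k<K$ is therefore at most
\begin{equation}
\frac{1}{\pi z^{K}}\int_{z_{0}}^{\infty}\!dt\,|J(it)|\,t^{K-1}
+C\left(\frac{z_{0}}{z}\right)^{K},
\label{rem}
\end{equation}
with $C$ independent of $K$ and $z$.

\emph{The Ritz series.} By (\ref{jump}), the pair $F=\mu(z)$,
$\tilde F=\mu(-z)$ satisfies these hypotheses. The common expansion must
be even, so it has the form (\ref{ritz}). Hence the Ritz series is Borel
summable, and for large $\nu$ its Borel sum is the exact quantum defect.
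The same argument applies to $\chi$ and yields an expansion
$\chi\sim\sum_{k}\chi_{k}E^{k}$ with real coefficients, where
\begin{equation}
\chi_{0}=\tfrac12T(0)-\cos2\pi\delta_{0}.
\label{chi0}
\end{equation}

We claim that no core can make all the $\chi_{k}$ vanish. If they did,
Watson's theorem would give $\chi\equiv0$, that is, $T=S+1/S$. Equation
(\ref{S}) says that $W(u,(M-S)h)=0$, so $u$ is proportional to the
nonzero solution $(M-S)h$. By (\ref{CH}) we would have
$(M-1/S)(M-S)=0$, and $u$ would be an eigenvector of $M$. Then $W(u,Mu)$
would vanish on an open set of energies, and hence throughout $\Omega$.

In particular $Mu=\lambda u$ for every $E>0$. Since $u$ is real,
reflection gives $M^{-1}u=\bar\lambda u$. Hence $|\lambda|=1$ and
$|T(E)|\leq2$ for all $E>0$. But Appendix~\ref{C} proves that $T$ is
unbounded on the positive axis for every tail (\ref{class}). This
contradiction establishes the claim.

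Let $\chi_{p}$ be the first nonzero coefficient. For $F=\mu$ the jump
$J$ is odd, and (\ref{cauchy}) becomes
\begin{equation}
\mu(\nu)=F_{0}(\nu)+\int_{z_{0}}^{\infty}
\frac{\varrho(t)\,t\,dt}{t^{2}+\nu^{2}}.
\label{disp}
\end{equation}
At $\nu=it$ we have $E=t^{-2}$ and $q=e^{-2\pi t}$, so (\ref{jump})
gives
\[
\varrho(t)=\frac{J(it)}{\pi i}
=\frac{\chi_{p}}{\pi^{2}}\,\frac{e^{-2\pi t}}{t^{2p}}
\left[1+O(t^{-2})\right].
\]
Expanding (\ref{disp}) in $1/\nu^{2}$, we find for $k\to\infty$
\begin{equation}
\delta_{2k}=(-1)^{k-1}\frac{\chi_{p}}{\pi^{2}}\,
\frac{(2k-2p-1)!}{(2\pi)^{2k-2p}}\left[1+O(k^{-2})\right].
\label{law}
\end{equation}
\emph{The Ritz series thus has zero radius of convergence for every tail
(\ref{class}) and every core.} Unless $T(0)=2\cos2\pi\delta_{0}$, we
have $p=0$ and the constant is (\ref{chi0}). In particular, $p=0$ for
every core if $|T(0)|>2$.

It also follows that no rule $n=\nu+f(E)$ with $f$ analytic at $E=0$ can
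reproduce all high levels. The Taylor series of such an $f$ would have
to be the Ritz series.

By (\ref{disp}), the remainder after the terms $k<K$ is
\[
\frac{(-1)^{K-1}}{\nu^{2K-2}}\int_{z_{0}}^{\infty}
\frac{\varrho(t)\,t^{2K-1}dt}{t^{2}+\nu^{2}}
+O\big((z_{0}/\nu)^{2K}\big).
\]
The least term occurs at $K=\pi\nu+O(1)$. For such $K$ the integrand is
concentrated at $t=\nu+O(\sqrt{\nu})$, where
$t^{2}+\nu^{2}\simeq2\nu^{2}$. Stirling's formula then gives, as
$\nu\to+\infty$,
\begin{equation}
\mu(\nu)-\sum_{k<K}\frac{\delta_{2k}}{\nu^{2k}}\sim
(-1)^{K-1}\frac{\chi_{p}}{2\pi^{2}}\,
\frac{e^{-2\pi\nu}}{\nu^{2p+1/2}}.
\label{least}
\end{equation}

The derivation of (\ref{law}) used $m\geq3$ only to show that $p$ is
finite, so the constant can be checked on a pure Coulomb tail. There
$T=2$ and $\chi_{0}=2\sin^{2}\pi\delta_{0}$. For a point core with $l=0$
the spectrum is known \cite{Albeverio} to follow from
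\[
\pi\cot\pi\mu=\psi(\nu)-\ln\nu+\frac{1}{2\nu}+\mathrm{const},
\]
where $\psi$ is the digamma function. The coefficient of $\nu^{-2k}$ on
the right is asymptotic to $(-1)^{k}2(2k-1)!/(2\pi)^{2k}$. Multiplying
by $-\pi^{-2}\sin^{2}\pi\delta_{0}$ reproduces (\ref{law}).

\emph{The fine splitting.} Label the series $j=l\pm\frac12$ by $\pm$,
and put
\[
\eta=\delta_{0}^{-}-\delta_{0}^{+},\qquad
\bar\delta=\tfrac12(\delta_{0}^{+}+\delta_{0}^{-}),\qquad
N=n-\bar\delta.
\]
We treat $N$ as a complex variable. For large $|N|$ in the right and
left sectors, respectively, solve
\[
\nu_{\pm}+\mu_{\pm}(\nu_{\pm})=N+\bar\delta,\qquad
\tilde\nu_{\pm}+\mu_{\pm}(-\tilde\nu_{\pm})=N+\bar\delta.
\]
Since $\mu_{\pm}'\to0$ in slightly wider sectors, the contraction
principle gives unique holomorphic solutions of the form
$N\pm\eta/2+o(1)$. On the upper overlap we subtract the two equations
and use (\ref{jump}):
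\[
\tilde\nu_{\pm}-\nu_{\pm}=-\frac{i}{\pi}\,
\chi^{\pm}(\tilde\nu_{\pm})\,e^{2\pi iN\pm i\pi\eta}\,[1+o(1)].
\]
The lower overlap follows by complex conjugation. Hence
$F=\nu_{-}^{-2}-\nu_{+}^{-2}$ and
$\tilde F=\tilde\nu_{-}^{-2}-\tilde\nu_{+}^{-2}$ satisfy the hypotheses
stated above. At large integer $n$, $F$ equals $\Delta E_{n,l}$.

The exact fine splitting is therefore, for all sufficiently large $n$,
the Borel sum of a series
\begin{equation}
\Delta E_{n,l}\sim\sum_{k\geq3}\frac{A_{k}}{N^{k}}
=\frac{2\eta}{N^{3}}
+\frac{\eta^{3}+2(\delta_{2}^{-}-\delta_{2}^{+})}{N^{5}}+\cdots,
\label{series}
\end{equation}
whose coefficients follow by reverting (\ref{ritz}). The first term is
(\ref{wkb}), now with the exact $\eta$.

Let $p$ be the smallest index for which $\chi_{p}^{+}$ and
$\chi_{p}^{-}$ are not both zero. We have
$\nu_{\pm}^{-2}-\tilde\nu_{\pm}^{-2}\sim
2N^{-3}(\tilde\nu_{\pm}-\nu_{\pm})$, so at $N=it$ the jump is
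\[
J(it)=\frac{2}{\pi}\,\frac{e^{-2\pi t}}{t^{2p+3}}\,[X+o(1)],
\]
where
\begin{align}
X&=\chi_{p}^{+}e^{i\pi\eta}-\chi_{p}^{-}e^{-i\pi\eta}\nonumber\\
&=(\chi_{p}^{+}-\chi_{p}^{-})\cos\pi\eta
+i(\chi_{p}^{+}+\chi_{p}^{-})\sin\pi\eta.
\end{align}
Equation (\ref{coef}) now gives
\begin{equation}
A_{k}=-\frac{2}{\pi^{2}}\,\frac{(k-2p-4)!}{(2\pi)^{k-2p-3}}
\left[\mathrm{Im}\,(i^{k}X)+o(1)\right].
\label{finelaw}
\end{equation}
If $2\eta$ is not an integer, $X=0$ would force
$\chi_{p}^{+}=\chi_{p}^{-}=0$, contrary to the choice of $p$. The
divergences of the two levels then cannot cancel, and
\emph{the series (\ref{series}) diverges factorially}. The measured
values are $\eta\simeq0.0132$ for P states and $\eta\simeq0.0016$ for D
states \cite{Li}, so this applies to any model (\ref{class}) that comes
close to them.

Finally, (\ref{rem}) with $K=2\pi N+O(1)$ and Stirling's formula give
\begin{equation}
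\Delta E_{n,l}=\sum_{3\leq k<K}\frac{A_{k}}{N^{k}}
+O\big(N^{-7/2}e^{-2\pi N}\big).
\label{error}
\end{equation}
For $\eta\neq0$ the relative error is $O(N^{-1/2}e^{-2\pi N})$. The
first term alone has a relative error $O(N^{-2})$, even when $\eta$ is
exact.

\emph{A convergent rule.} Suppose that $T(0)\neq\pm2$. Near $E=0$ we can
write $T=\lambda+1/\lambda$ with $\lambda=e^{2\pi ib(E)}$ and $b$
holomorphic. We choose the sign of $b$ so that
$\lambda(0)e^{2\pi i\delta_{0}}\neq1$. Equation (\ref{reflect}) factors
as
\[
S(-\nu)-\lambda^{\pm1}
=\frac{[S(\nu)-\lambda^{\pm1}]\,(1-q\lambda^{\mp1})}{1-qS(\nu)}.
\]
Under $\nu\to-\nu$, the bounded function
\[
Y=\frac{S-\lambda}{S-1/\lambda}
=\lambda\,\frac{\sin\pi(\mu-b)}{\sin\pi(\mu+b)}
\]
is therefore multiplied by $(1-q/\lambda)/(1-q\lambda)$. By Euler's
reflection formula, the same is true of
\[
G=\nu^{2b+1}\frac{\Gamma(\nu-b)}{\Gamma(\nu+b+1)},
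\]
and $G\to1$ as $\nu\to\infty$. Thus $B=-Y/(\lambda G)$ is a bounded
single-valued function of $E$ in a punctured disk, and it extends
holomorphically to $E=0$. Setting $\mu=n-\nu$ and using the reflection
formula again, we find that for large $\nu$ the rule (\ref{quant}) is
equivalent to
\begin{equation}
\frac{\Gamma(b+1-\nu)}{\nu^{2b+1}\,\Gamma(-b-\nu)}=B(E).
\label{gamma}
\end{equation}
Both $b(E)$ and $B(E)$ have \emph{convergent} Taylor series, and only
$B$ depends on the core. For the tail $-2/r-\alpha_{c}/r^{4}$, a formula
of this structure is due to Fu \emph{et al.} \cite{Fu}. Equation
(\ref{gamma}) extends it to the spin-orbit terms and to arbitrary higher
multipoles.

\begin{table*}
\caption{\label{tab}The constant $\chi_{0}$ of the divergence law
(\ref{law}) for Rb, evaluated by hand from (\ref{hill}) with
$\alpha_{c}=9.076$ and rounded measured defects \cite{Li}. The tail terms
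of order $\alpha^{2}$ are omitted. The last column is the value that a
pure Coulomb tail would give. None of the proofs uses these numbers.}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$l$ & $w_{0}$ & $w_{1}$ & $P_{2}$ & $P_{3}$ & $P_{4}$ & $T(0)/2$
& $\delta_{0}$ & $\chi_{0}$ & $2\sin^{2}\pi\delta_{0}$\\
\hline
0 & $-258.2$ & $-51.63$ & $2.566$ & $1.085$ & $1.015$
& $-1.13\times10^{3}$ & $3.13$ & $-1.13\times10^{3}$ & $0.3$\\
\hline
1 & $-10.33$ & $7.376$ & $-1.225$ & $1.246$ & $1.022$
& $-67$ & $2.65$ & $-66$ & $1.6$\\
\hline
2 & $-0.2107$ & $-0.4917$ & $1.606$ & $0.478$ & $1.081$
& $0.65$ & $1.35$ & $1.2$ & $1.6$\\
\hline
\end{tabular}
\end{table*}

To see the size of $\chi_{0}$ in rubidium, set $E=0$ and omit the tail
terms of order $\alpha^{2}$, which are absent for $l=0$. With $r=e^{it}$
and $u=r^{1/2}y$, Eq.~(\ref{tail}) becomes a Hill equation whose
monodromy has trace $-T(0)$. Its Fourier system is
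\[
d_{k}y_{k}+2y_{k-1}+\alpha_{c}y_{k+2}=0,\qquad
d_{k}=k^{2}-(l+\tfrac12)^{2}.
\]
Hill's formula \cite{WW} gives $2+T(0)=4\mathcal{D}$, where
$\mathcal{D}$ is the determinant of this system normalized to unit
diagonal. The only nontrivial cycles in $\mathcal{D}$ join three
consecutive indices, with weight
$w_{k}=4\alpha_{c}/(d_{k-1}d_{k}d_{k+1})=w_{-k}$. Thus $\mathcal{D}$ is
the sum of all products of weights whose indices are at least 3 apart.
At most one of the indices $0,\pm1$ can occur in a product, so
\begin{equation}
\begin{aligned}
T(0)&=4\left(P_{2}^{2}+w_{0}P_{3}^{2}+2w_{1}P_{2}P_{4}\right)-2,\\
P_{k}&=P_{k+1}+w_{k}P_{k+3},\qquad P_{\infty}=1.
\end{aligned}
\label{hill}
\end{equation}
The values are listed in Table~\ref{tab}. For S and P states,
polarization reverses the sign of the high Ritz coefficients and greatly
enlarges them. For S states $|T(0)|$ is so large that no change of the
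core can move $\chi_{0}$ by more than about $0.2\%$.

\section{Conclusions}

We have replaced the quasiclassical description of the rubidium Rydberg
spectrum in \cite{Sanayei} by an exact one, valid for every polynomial
tail and every core. The Ritz series always diverges, and generically
the constant in its divergence law depends only on the threshold defect
and on the monodromy trace of the tail. The series for the fine
splitting diverges whenever $2\eta$ is not an integer. Both series still
determine the high-lying levels exactly through their Borel sums, and
both become exponentially accurate when truncated near the least term.
In this class of models, the Ritz expansion is thus exact as a Borel sum
and never as an ordinary sum.

These results concern the spectrum of the single-electron model. We have
not refitted the core, so differences between that model and experiment,
such as those for the low D states in \cite{Sanayei}, are not addressed.
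We have also not computed the constants in the error terms or the
smallest $n$ at which the Borel integrals converge. Whether an identity
like (\ref{reflect}) holds for the full many-electron atom is left open.

\appendix

\section{Reduction to the tail equation}\label{A}

Let $\Phi(r,E)$ be the fundamental matrix of (\ref{tail}), acting on
$(u,u')$, with $\Phi(R,E)=1$. It is entire in $E$ and has determinant
one. Take a compact subset of $\Omega$, and let $\kappa<\sigma/2$ be the
maximum of $|\mathrm{Re}\sqrt{-E}|$ on it. Since $U_{\infty}\to0$,
Gronwall's inequality gives
$\|\Phi^{\pm1}\|\leq C_{\varepsilon}e^{(\kappa+\varepsilon)r}$ there for
every $\varepsilon>0$.

Write $(\phi,\phi')^{\mathsf T}=\Phi\,\mathbf{a}(r)$. Then
\[
\mathbf{a}'=\Phi^{-1}
\begin{pmatrix}0&0\\U-U_{\infty}&0\end{pmatrix}\Phi\,\mathbf{a}.
\]
The coefficient matrix is $O(e^{(2\kappa+2\varepsilon-\sigma)r})$, which
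is integrable for small $\varepsilon$. Hence $\mathbf{a}(\infty)$
exists, is nonzero, is holomorphic in $\Omega$, and is real for real
$E$. We define $(u,u')^{\mathsf T}=\Phi\,\mathbf{a}(\infty)$.

For $E=-\kappa^{2}\in\Omega$ we have
$\phi-u=O(e^{(3\kappa+3\varepsilon-\sigma)r})$, and the exponent is less
than $\kappa r$ for small $\varepsilon$. By Levinson's theorem
\cite{Coddington}, every solution of either equation either decays
exponentially or grows like $e^{\kappa r}r^{-1/\kappa}$. Therefore
$\phi$ decays exactly when $u$ does.

\section{The threshold limit}\label{B}

Let $\theta=\arg\nu$ with $|\theta|\leq\pi-\varepsilon$, and let
$a=1/|\nu|\in[0,1]$. On the ray $r=\rho e^{i(\pi+\theta)}$,
$\rho\geq R$, Eq.~(\ref{tail}) reads
\[
y_{\rho\rho}=(f+f_{1})\,y,\qquad
f=a^{2}+\frac{2e^{i\theta}}{\rho},\qquad f_{1}=O(\rho^{-2}).
\]
Here $|\arg f|\leq\pi-\varepsilon$ and
$|f|\geq(a^{2}+2/\rho)\sin(\varepsilon/2)$. It follows that
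$\mathrm{Re}\sqrt f>0$, $|f'|\leq C|f|/\rho$, and
$|f''|\leq C|f|/\rho^{2}$, uniformly in $a$ and $\theta$.

Put $\xi=\int_{R}^{\rho}\sqrt f\,d\rho'$ and
$y=f^{-1/4}e^{-\xi}Z$. As usual in Liouville--Green theory \cite{Olver},
a decaying solution is obtained from
\[
Z(\rho)=1+\frac12\int_{\rho}^{\infty}\!ds
\left[1-e^{2\xi(\rho)-2\xi(s)}\right]\omega(s)Z(s),
\]
where $\omega=f_{1}f^{-1/2}-f^{-1/4}(f^{-1/4})''$. The bracket has
modulus at most 2, and
$|\omega|\leq C\rho^{-2}|f|^{-1/2}\leq C'\rho^{-3/2}$. The iteration
therefore converges uniformly. By dominated convergence, the nonzero
pair $(y,y_{\rho})$ at $\rho=R$ is continuous on the compact set of
$(a,\theta)$. The same holds after continuation along $|r|=R$ to $r=R$.

For $a>0$ this solution is a multiple of $h$. For $a=0$ it is a multiple
of $H$ for every $\theta$, because $H$ decays on all rays
$0<\arg r<2\pi$. Uniform continuity gives the convergence used in the
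text.

\section{Growth of the monodromy trace}\label{C}

We show that $T$ is a nonconstant entire function of order less than
$1/2$. By the Phragm\'en--Lindel\"of principle such a function is
unbounded on every half-line \cite{Titchmarsh}.

Put $r=\tau x$, where $\tau$ is small and complex and
$E=-c_{m}\tau^{-m}$. Equation (\ref{tail}) becomes
\begin{equation}
u_{xx}=\Lambda^{2}e^{i\beta}\,[Q(x)+o(1)]\,u,\qquad Q=1+x^{-m},
\label{scaled}
\end{equation}
uniformly on compact subsets of $x\neq0$ as $\tau\to0$. Here
$\Lambda^{2}e^{i\beta}=c_{m}\tau^{2-m}$, so
$\Lambda\propto|E|^{1/2-1/m}$. Any phase $\beta$ can be reached by
choosing $\arg\tau$. On $|x|=1$, the first-order system for
$(u,u_{x}/\Lambda)$ has norm $O(\Lambda)$. Hence
$|T|\leq2e^{C\Lambda}$, and the order of $T$ is at most $1/2-1/m$.

To prove that $T$ is not constant, we construct a phase $\beta$ and a
smooth closed curve $x(t)$, winding once around the origin, on which
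\begin{equation}
e^{i\beta}Q(x)\,\dot x^{2}\notin(-\infty,0].
\label{curve}
\end{equation}
Such curves are a standard device in the WKB theory of monodromy
\cite{GMN}.

The metric $|Q|^{1/2}|dx|$ on $x\neq0$ is flat, except for cone points
of angle $3\pi$ at the $m$ simple zeros of $Q$. Since $m>2$, loops
around the origin become arbitrarily long if they approach $0$ or
$\infty$. There is thus a shortest loop of winding number one. It
consists of finitely many straight segments, on each of which
$\arg(Q\,dx^{2})$ is constant. Consecutive segments meet at zeros of
$Q$, with an angle of at least $\pi$ on both sides \cite{Strebel}.
Choose $\beta$ so that $e^{i\beta}Q\,dx^{2}$ is negative on none of the
segments. Then (\ref{curve}) holds away from the corners.

Three rays with $e^{i\beta}Q\,dx^{2}<0$ leave each zero, and they divide
its neighborhood into three sectors of angle $\pi$. The incoming and
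outgoing segments lie inside different sectors, since they make angles
of at least $\pi$. Any two of the sectors are adjacent. In the flat
coordinate $z=\int(e^{i\beta}Q)^{1/2}dx$, their union is a disk slit
along one vertical radius, with one segment in $\mathrm{Re}\,z<0$ and
the other in $\mathrm{Re}\,z>0$. Replace the corner by a smooth graph
over $\mathrm{Re}\,z$ that avoids the slit and the center. Doing this at
every corner yields a curve that satisfies (\ref{curve}) everywhere.

Let $s(t)$ be the principal square root of the expression in
(\ref{curve}). It is smooth and periodic, with $\mathrm{Re}\,s>0$. Along
the curve put $y_{\pm}=u\pm\dot u/(\Lambda s)$ and
$|y|^{2}=|y_{+}|^{2}+|y_{-}|^{2}$. Equation (\ref{scaled}) gives
\[
\dot y_{\pm}=\pm\Lambda s\,y_{\pm}+o(\Lambda)\,|y|.
\]
For large $\Lambda$, the quantity $I=|y_{+}|^{2}-|y_{-}|^{2}$ therefore
satisfies
\[
\dot I\geq c\Lambda|y|^{2}\geq c\Lambda I,
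\]
with $c>0$ independent of $\Lambda$. A solution with $I(0)=1$ obeys
$|y|^{2}\geq e^{c\Lambda t}$ over arbitrarily many circuits. Hence $M$
has an eigenvalue of modulus at least $e^{c'\Lambda}$ with $c'>0$, and
$|T|\geq e^{c'\Lambda}-1$. This tends to infinity as $\tau\to0$ along
the chosen direction, so $T$ is not constant.

\begin{thebibliography}{99}

\bibitem{Li} W. Li, I. Mourachko, M. W. Noel, and T. F. Gallagher,
Phys. Rev. A \textbf{67}, 052502 (2003).

\bibitem{Mack} M. Mack \emph{et al.}, Phys. Rev. A \textbf{83}, 052515
(2011).

\bibitem{Marinescu} M. Marinescu, H. R. Sadeghpour, and A. Dalgarno,
Phys. Rev. A \textbf{49}, 982 (1994).

\bibitem{Sanayei} A. Sanayei, N. Schopohl, J. Grimmel, M. Mack,
F. Karlewski, and J. Fort\'agh, arXiv:1501.07068 (2015). We take the
sign of $\Delta E_{n,l}$ to match the positive values tabulated there.

\bibitem{Schopohl} A. Sanayei and N. Schopohl, arXiv:1511.03068 (2015).

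\bibitem{Hartree} D. R. Hartree, Proc. Cambridge Philos. Soc.
\textbf{24}, 426 (1928).

\bibitem{Ham} F. S. Ham, Solid State Phys. \textbf{1}, 127 (1955).

\bibitem{Seaton} M. J. Seaton, Rep. Prog. Phys. \textbf{46}, 167 (1983).

\bibitem{Chernov} V. E. Chernov, N. L. Manakov, and A. F. Starace,
Eur. Phys. J. D \textbf{8}, 347 (2000).

\bibitem{Swainson} G. W. F. Drake and R. A. Swainson, Phys. Rev. A
\textbf{44}, 5448 (1991).

\bibitem{Fu} H. Fu, M. Li, M. K. Tey, L. You, and B. Gao, New J. Phys.
\textbf{18}, 103016 (2016); arXiv:1501.00210.

\bibitem{Drake} G. W. F. Drake and A. T. Bondy, arXiv:2606.00814 (2026).

\bibitem{Klimes} M. Klime\v{s}, SIGMA \textbf{16}, 006 (2020);
arXiv:1301.5228.

\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}
(Academic, New York, 1974), Chaps. 6 and 7.

\bibitem{Loday} M. Loday-Richaud, \emph{Divergent Series, Summability and
Resurgence II}, Lecture Notes in Mathematics Vol. 2154 (Springer, Cham,
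2016).

\bibitem{Albeverio} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and
H. Holden, \emph{Solvable Models in Quantum Mechanics} (Springer, New
York, 1988), Chap. I.2.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern
Analysis}, 4th ed. (Cambridge University Press, 1927), Sec. 19.42.

\bibitem{Coddington} E. A. Coddington and N. Levinson, \emph{Theory of
Ordinary Differential Equations} (McGraw-Hill, New York, 1955), Chap. 3.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of Functions},
2nd ed. (Oxford University Press, 1939), Chaps. 5 and 8.

\bibitem{GMN} D. Gaiotto, G. W. Moore, and A. Neitzke, Adv. Math.
\textbf{234}, 239 (2013).

\bibitem{Strebel} K. Strebel, \emph{Quadratic Differentials} (Springer,
Berlin, 1984).

\end{thebibliography}

\end{document}
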